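# The Local Crossing Number is Almost Linear in the Local Pair-Crossing Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a graph can be drawn so that every edge crosses at most $k$ other edges, each of them arbitrarily often. We show that it can be redrawn with $O(k\log^2k)$ crossings per edge. This improves the cubic bound of Fox, Pach, and Suk, and is best possible up to the logarithmic factor. In addition, we construct such graphs that require $(\sqrt2-o(1))k$ crossings on some edge. The same graphs show that the simple local crossing number is not bounded by any constant multiple of the local crossing number.

## 1. Introduction

Drawings with few crossings on each edge are among the most studied generalizations of planar drawings (see [10] for an introduction). There are two natural ways to count. The local crossing number $lcr(G)$ is the least $k$ for which $G$ has a drawing with at most $k$ crossings on each edge. The local pair-crossing number $lpcr(G)$ is the least $k$ for which $G$ has a drawing in which each edge crosses at most $k$ other edges. Clearly $lpcr(G)\le lcr(G)$. A converse is much harder to obtain, since removing repeated crossings between two edges can create many new crossing pairs.

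A result of Schaefer and Štefankovič [11] gives a converse that is exponential in $k=lpcr(G)$. Answering a question of Ackerman and Schaefer [1], Fox, Pach, and Suk [6] proved that $lcr(G)\le k^3+O(k^2)$. To our knowledge this is the best published bound, and it leaves the true order of growth anywhere between linear and cubic.

A related parameter is the simple local crossing number $lcr^*(G)$, for which only drawings with at most one common point per pair of edges are allowed. It can exceed $lcr(G)$ [10], and Hoffmann, Liu, Reddy, and Tóth [8] showed that it is bounded by a function of $lcr(G)$. We know of no earlier examples in which the ratio of the two is unbounded.

### 1.1. Our Contributions

We determine the order of growth up to a polylogarithmic factor by proving that
$$lcr(G)=O(k\log^2k)\quad\text{whenever}\quad lpcr(G)\le k,\ k\ge2 .$$
We also construct graphs with $lpcr(G)\le k$ for which
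$$(\sqrt2-o(1))k\le lcr(G)\le 2k\quad\text{and}\quad lcr^*(G)=\Omega\Big(k\Big(\frac{\log k}{\log\log k}\Big)^{1/4}\Big).$$

Our lower bounds directly use the method of Urschel and Wellens [12], later developed in [7]. There, edges of large multiplicity act as walls that partition the sphere, and subdivision shares the crossings of an edge among its parts. Our upper bound loosely resembles this method: we find walls inside a given drawing and subdivide each edge at only $O(\log k)$ of them.

The proofs are self-contained, but several ideas come from elsewhere. The columns in Lemma 3 follow the gridtrees of Chang et al. [3], which build on [2]. That lemma is close in spirit to the theorem of Davies [5] and of Chang, Conroy, Tan, and Zheng [4] that string graphs are quasi-isometric to planar graphs. The additional property we need is that short paths meet almost linearly many strings. Fixing a rotation by a rigid gadget is a standard device (see, for instance, [9]).

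## 2. Definitions

Drawings are on the sphere. Edges do not cross themselves or pass through vertices, there are finitely many crossings, all of them proper, and no three edges cross at one point. A drawing is *simple* if any two edges have at most one common point. The *rotation* at a vertex is the cyclic order of the edge ends around it. A *redrawing* is a drawing of the same multigraph with the same rotations.

A closed curve, or a closed walk in a plane graph, colors its complement with two colors by crossing parity. It *separates* two points if their colors differ. If a mod $2$ sum of closed walks separates two points, then so does one of the summands. In particular, a separating closed walk contains a separating cycle.

Fix $k\ge2$ and let $K=k\log_2 k$. A *rooted drawing* is a drawing of a connected loopless multigraph with a distinguished vertex $\rho$, subject to the following condition. If *root edges* (those at $\rho$) count once and all other edges count twice, then the edges crossed by any one edge count at most $2k$ in total.

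On every edge of a drawing, place a *tip* very near each end. The part of the edge between its tips is its *string*. The *planarization* $H$ is the plane multigraph formed by the strings, with the tips and crossings as its *nodes*. The vertices of the drawing do not belong to $H$. A *run* is a subpath of a string. A *fragment* of an induced subgraph of $H$ is a maximal run in it, possibly a single node. All implicit constants are absolute.

## 3. The local crossing number is almost linear

Informally, we proceed as follows. We weight $H$ so that each string has small diameter and each short path meets few strings. We then remove discs that shortest paths have no reason to enter. Outside these discs, replacing strings by shortest paths gives $O(K)$ crossings per edge. Inside them we recurse, in such a way that each edge is cut only $O(\log k)$ times.

**Theorem 1.** *If $lpcr(G)\le k$ and $k\ge2$, then $lcr(G)=O(k\log^2k)$.*

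We begin with the weights, for which we need a standard argument with random priorities.

**Lemma 2.** *Let $F$ be a set of nodes of a graph, and let $Q_1,\dots,Q_n$ be paths, each meeting $F$ exactly in its last node. Every node of these paths outside $F$ can be given a pointer to its successor on one of the paths, so that from the first node of each $Q_i$ the pointers lead to $F$ with at most $2\log_2n+4$ changes of path.*

*Proof.* Give the paths independent uniform priorities in $[0,1]$. Let each node point along the path of least priority through it. Priorities never increase along pointers, so the pointers lead to $F$.

Follow them from a fixed first node, revealing each priority when its path is first met. A change is always to a newly revealed path, and conditioned on a change, the expected new priority is at most half the old one. Hence the probability of making $t$ changes and then having priority at least $1/(4n)$ is at most $4n2^{-t}$. Some priority is below $1/(4n)$ with probability at most $1/4$. A union bound with $t=\lceil2\log_2n\rceil+3$ completes the proof. $\square$

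**Lemma 3.** *There is an absolute constant $c$ with the following property. Every rooted drawing has a redrawing, with no new crossing pairs, whose planarization has edge weights in $\{0,1\}$ such that*

1. *any two nodes of the same string are at distance at most $c$;*
2. *every path of weight zero meets $O(K)$ strings.*

*Proof.* Let $H$ be the planarization of the given drawing. The proof has four steps.

*Step 1: Blocks.* We remove the nodes of each component of $H$ in a sequence of sets called *blocks*. The procedure is called on triples $(X,O,R)$, where

- $X$ is a component of the graph of unremoved nodes;
- $O$ is a connected set of removed nodes adjacent to $X$;
- $R$ is empty, or is a connected block disjoint from $O$ and adjacent to it;
- all neighbors of $X$ lie in $O\cup R$.

Initially $X$ is the whole component, $O$ is an auxiliary pendant node, and $R=\emptyset$.

First choose a *spine* $S$. If $R=\emptyset$, it is a single node of $X$ adjacent to $O$. Otherwise, contract $O$ to a point and list its edges to $X$ clockwise, starting after an edge to $R$. Let $S$ be a path in $X$ between the ends of the first and last of these edges, composed of as few runs as possible. The cycle formed by $S$ and these two edges has $R$ on one side and the other listed edges on the other. Therefore
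$$\text{every path in $X$ from a neighbor of $O$ to a neighbor of $R$ meets $S$.}\tag{1}$$
This also holds trivially if the list has only one edge.

Remove the block $R'$ consisting of the nodes of all fragments of $X$ that meet $S$. We call $R'$ a *column* with *domain* $X$. Its *generation* is $0$ if $R=\emptyset$, and one more than that of $R$ otherwise. Now consider each component $X'$ of $X-R'$.

- If $X'$ is adjacent to $O$, then by (1) it is not adjacent to $R$. We call the procedure on $(X',O,R')$.
- Otherwise $X'$ is a *leftover*, with all its neighbors in $R\cup R'$. Let $Y$ consist of the nodes of the fragments of $X'$ adjacent to $R$. Let $Y'$ consist of the nodes of the fragments of $X'$ adjacent to $R'$, except those in $Y$. Remove the blocks $Y$ and $Y'$, in this order. Their union is a *collar*. On each remaining component of $X'$, call the procedure with all removed nodes as $O$ and with $R$ empty.

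We associate each column with its own spine, $Y$ with the spine of $R$, and $Y'$ with the spine of $R'$.

Number the runs of a spine in order, and let the *index* of a spine node be the number of the first run containing it. By minimality,
$$\text{spine nodes joined by $q$ runs within the domain have indices differing by at most $q+1$.}\tag{2}$$

*Step 2: Passages.* Given a run $Q$, let $B$ be the first block to meet it. Call the part of $Q$ from its first to its last node in $B$ a *passage*. A passage lies in the domain of the spine associated with $B$. At most two runs remain, each adjacent to $B$, and we split them recursively.

This recursion has depth at most six. To see this, suppose first that $B$ is a column $R$, and let $Q'$ be a remaining run. Either $Q'$ lies in a leftover, or a next column $R'$ is removed from its component. In the latter case, if $Q'$ meets the new spine, then $Q'\subseteq R'$. If it does not, then by (1) its parts outside $R'$ lie in leftovers, and each is adjacent to $R$ or $R'$. A run in a leftover that is adjacent to one of its columns lies in its collar. Thus at most three levels of recursion follow a column.

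A run that remains after being split by one or both blocks of a collar is adjacent to the new set $O$. So the next block to meet it is a column. The depth is therefore at most $2+1+3$, and every run consists of at most $63$ passages joined by single edges.

*Step 3: A skeleton.* Mark all tips, and mark one crossing for each crossing pair of strings. For each string and each marked node on it, split the run from the first tip to that node into passages. Each string gives $O(k)$ passages.

From each end of each passage choose a *lead* to the associated spine. From a column, the lead is one run within that column. From a collar, it is a run within the collar, an edge into the column, and a run within the column. The lead stops at its first spine node, called its *foot*. A lead never leaves a column once it is in it.

Leads to different spines can meet only in a collar, say between columns $R$ and $R'$. Two such leads contain a path from $R$ to $R'$ with $O(1)$ runs and with nonempty interior in the collar. Fix one such path for each such pair, and choose a maximal subfamily with disjoint interiors. We call its members *bridges*. For each bridge add two *bridge leads*. One goes from its end in $R$ by a run in $R$ to the spine. The other starts at its first interior node, follows the bridge into $R'$, and takes a run in $R'$ to the spine.

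Divide the indices of each spine into intervals of length ten. A *group* consists of all bridge leads, or of all other leads, whose feet lie in one interval of one spine. The leads in a group are within $O(1)$ runs of each other. Only $k^{O(1)}$ strings come within $O(1)$ runs of a given node, so a group has $k^{O(1)}$ leads.

Sort the groups into eight classes by the kind of lead, the parity of the generation, and the parity of the interval. By (2), different groups in one class are disjoint. Start with the spines and process the classes in turn, with bridge leads first. In each group, truncate the leads at their first node already present, apply Lemma 2, and add only the pointer routes from the first nodes of the leads.

We obtain a forest rooted on the spines. Each route in it passes through at most eight groups and has $O(\log k)$ runs. Give weight $0$ to the forest edges, and to all spine edges except one in each run. Give weight $1$ to all other edges of $H$. A path of weight zero has $O(\log k)$ runs, and so meets $O(K)$ strings.

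Call two nodes *linked* if they are joined by a walk of weight $O(1)$ that stays within $O(1)$ runs of its start. We only ever concatenate boundedly many such walks. We make three observations.

(a) Suppose two leads to the same spine meet, belong to one group, or start at the ends of one passage. Then their feet are linked along the spine, by (2).

(b) The start of a bridge lead is linked to its foot. Indeed, bridge leads were processed first and are disjoint within collars. So the route from the start uses only leads to the same spine, and (a) applies to its groups. Using the first edge of the bridge, it follows that the two feet of a bridge are linked.

(c) If two leads to different spines meet, then their feet are linked. By maximality, one of them meets the interior of a bridge in their collar. Each foot is then joined to the foot of that bridge on the same spine by $O(1)$ runs within the collar and that column. Now apply (2) and (b).

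By (a) and (c), the start of every lead is linked to its foot. Hence the ends of each passage are linked, and so each marked node of a string is linked to its first tip. Let $Z$ be the union of one linking walk for each such pair.

In $Z$, the marked nodes of a string are at mutual distance $O(1)$, and crossing strings share a marked node. Each node $z$ of $Z$ is at distance $O(1)$ in $Z$ from the marked nodes of some string within $O(1)$ runs of $z$. It is therefore at distance $O(1)$ in $Z$ from the marked nodes of every string through $z$.

*Step 4: The faces of the skeleton.* Add to $Z$ the vertices of the drawing and the segments joining them to the tips. The result is connected, so its faces are discs. The rest of the drawing consists of arcs in these faces with ends at nodes of $Z$. In each face, keep short end pieces of the arcs and replace the remainder by straight chords of a convex disc, in general position. Two chords cross only if their ends alternate, in which case the original arcs crossed. This is the required redrawing.

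Number the chord ends around a disc, and write chords as $(a,b)$ with $a<b$. The *lower side* of $(a,b)$ is the open side containing the ends numbered between $a$ and $b$. Consider a crossing of $(a,b)$ and $(a',b')$ with $a<a'<b<b'$. Call $(a,b)$ *passive* there, and put a pointer to the next node along $(a',b')$ toward $a'$. Whenever the pointers change chord, both numbers increase. So from any crossing they lead to a node of $Z$, along some final chord $q$.

We claim that every other chord met at a crossing on this route crosses $q$. Such a chord $(a,b)$ is passive at some point, after which the route enters its lower side, heading for an end on that side. Any chord to which the route then changes has a point on the lower side and has second number greater than $b$. Its first end is therefore on the lower side too. By induction the route stays on that side, and $q$ has one end on each side of $(a,b)$, as claimed.

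Keep the weights on $Z$, give the pointer edges weight $0$, and give all other edges weight $1$. By the claim, each pointer route meets $O(k)$ strings, which gives property 2. Moreover, each new node of a string $f$ is at distance zero from a node of $Z$ on a string that equals or crosses $f$. This gives property 1. $\square$

We next describe the walls. Fix a rooted drawing weighted as in Lemma 3, and a nonempty set $A$ of root edges. The *far end* of a root edge is its end other than $\rho$.

A cycle of $H$ is *tight* if its weight is at most $4c+1$ and, for any two of its nodes, one of its two arcs is a shortest path between them. Every path or cycle of weight at most $4c+1$ meets $O(K)$ strings. An open disc bounded by a tight cycle is *light* if it contains the far ends of at most half of the edges in $A$.

Choose a family of disjoint light discs that covers as many faces of $H$ as possible and, subject to this, has as few members as possible. Call these discs *holes* and their boundaries *rims*. Let $P$ be the part of $H$ outside the holes. It has two properties.

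- **Distances in $P$ equal those in $H$.** An excursion through a hole can be replaced by an arc of its rim.
- **Every tight cycle in $P$ bounds a hole.** One side of the cycle is light, and each hole lies on one side. Unless the light side is already a hole, substituting it for the holes it contains improves the family.

Break ties by a small generic positive perturbation, so that shortest paths in $P$ are unique. We call them *geodesics*. Two geodesics meet in a subpath or not at all. Weights continue to mean the unperturbed integers.

For a string $f$ that meets $P$, its *middle* is the part between its first and last nodes in $P$. Let $f^*$ be the geodesic between these nodes. Let the *ring* $R_f$ be the closed walk formed by the middle and $f^*$.

**Lemma 4.** *For any faces $a,b$ of $P$, only $O(K)$ rings meet $a\cup b$ or separate $a$ from $b$.*

*Proof.* A ring meets a face of $P$ only if that face is a hole and the string meets its rim. This accounts for $O(K)$ rings. Let $\mathcal F$ be the set of the other strings whose rings separate $a$ from $b$.

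Fix $f\in\mathcal F$, and let $s$ be the first node of its middle. Replace each excursion of the middle through a hole by a shortest arc of the rim. As that hole is neither $a$ nor $b$, the ring becomes a closed walk in $P$ that still separates $a$ from $b$. All its nodes are within distance $2c$ of $s$.

This walk is the mod $2$ sum, over its edges $xy$, of the closed walks formed by $xy$ and the geodesics from $s$ to $x$ and to $y$. One summand contains a cycle of weight at most $4c+1$ that separates $a$ from $b$. If its edge $xy$ came from replacing an excursion, call that hole *selected*.

If the cycle is not tight, two of its nodes are joined by a geodesic lighter than both arcs. This geodesic and one of the arcs contain a lighter separating cycle. After at most $4c+1$ repetitions we reach a tight separating cycle. It bounds a hole, which must be $a$ or $b$. Call this hole the *type* of $f$.

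Let $T_f$ be the union of $R_f$, the rim of the selected hole (if any), and all the geodesics used. Then $T_f$ meets at most $d=O(K)$ strings.

We claim that if $f,g\in\mathcal F$ have the same type, say $a$, then $g$ meets $T_f$ or $f$ meets $T_g$. Suppose not. Then $T_f\cap R_g\subseteq g^*$. The middle of $f$ is disjoint from $R_g$, so it has a single color with respect to $R_g$.

All of $T_f\setminus g^*$ has this color. For the selected rim, this holds because the middle of $f$ enters the hole and $R_g$ does not. Each geodesic in $T_f$, including $f^*$, has its ends on parts considered before it. It meets $g^*$ in at most a subpath, so each of its remaining components contains one of its ends. The assertion follows by induction.

Now $T_f$ contains the rim of $a$, and this cycle is not contained in the path $g^*$. Hence $R_f\setminus R_g$ has the color of $a$ with respect to $R_g$. Symmetrically, $R_g\setminus R_f$ has the color of $a$ with respect to $R_f$.

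Take a curve from $b$ to $a$ that avoids the path $g^*$. It meets $R_f\cup R_g$, and its first such point lies on only one of the two rings. With respect to the other ring, this point has the color of $b$, a contradiction.

By the claim, the number $n$ of strings of one type satisfies $\binom n2\le nd$. Thus $|\mathcal F|=O(K)$. $\square$

We can now carry out one round of subdivision.

**Lemma 5.** *There is an absolute constant $c'\ge 1$ with the following property. Let $D$ be a rooted drawing with root degree $d$, and let $A$ be a nonempty set of root edges. There are rooted drawings, called children, each with fewer vertices than $D$, such that:*

1. *Each edge of $D$ either becomes a non-root edge of a child or is* cut. *Root edges are always cut. A cut edge yields at most one root edge of a child for each of its ends other than $\rho$. The children have no other edges.*
2. *In each child, at most $|A|/2$ root edges come from $A$, and at most $c'K$ come from non-root edges of $D$.*
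3. *Any redrawings of the children combine into a redrawing of $D$. Beyond their crossings in the children, uncut edges have none and cut edges have $O(d+K)$.*

*Proof.* Apply Lemma 3 and choose the holes as above. Take a thin neighborhood of $P$, made of a disc for each node and a strip for each edge. For each string $f$ meeting $P$, extend its middle along its edge to points $p_f,q_f$ on the boundary of this neighborhood. Replace it by a curve from $p_f$ to $q_f$ that follows the discs and strips of $f^*$.

Choose these curves with as few crossings as possible. Any two then cross at most once, since the parts between two crossings follow the same subpath and could be exchanged.

Suppose that the new curves of $e$ and $f$ cross, and that the string $f$ does not meet $e^*$. The old and new curves of $f$ together cross the new curve of $e$ exactly once. So $R_f$ separates $p_e$ from $q_e$. Since $e^*$ meets $O(K)$ strings, Lemma 4 shows that the new curve of $e$ has $O(K)$ crossings.

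Outside the holes the drawing is now finished. A hole contains whole edges, together with initial parts of edges running from a vertex in the hole toward the rim. For each hole containing a vertex, collapse its complement, together with the neighborhood of $P$, to a new vertex $\rho'$. This vertex has degree $O(K)$. Some far end of $A$ lies outside the hole, so the resulting multigraph is connected. If the hole does not contain $\rho$, this is a child with root $\rho'$.

If the hole contains $\rho$, then an edge of $A$ with far end outside the hole gives an edge $\sigma$ from $\rho$ to $\rho'$. Thicken $\sigma$ to a disc $\Delta$ containing both its ends. Of each edge meeting $\Delta$, keep only the parts from its ends outside $\Delta$ to their first points on $\Delta$. Collapse $\Delta$ to obtain the root of the child.

There are $O(d+K)$ discarded portions, and we redraw them inside $\Delta$. Represent $\rho$ and $\rho'$ by small round discs with the edge ends in their prescribed order. Use straight segments with circular detours around these two discs. Any two of these curves cross $O(1)$ times.

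Properties 1 and 2 follow from the construction. Each child misses a far end of $A$, so it has fewer vertices. Its edges are parts of old edges, so by property 1 it satisfies the counting condition for rooted drawings. Finally, a redrawing of a child preserves the rotation at its root. After deleting a small disc around the root, we can therefore paste it back in place. This gives property 3. $\square$

*Proof of Theorem 1.* Let $\lambda=O(\log k)$ be the least integer with $2^\lambda>3c'K$. We prove the following statement, for a suitable $W=O(K)$, by induction on the number of vertices.

> Suppose that a rooted drawing has root degree at most $3c'K$, and that fewer than $2^j$ root edges are declared *urgent*, where $0\le j\le\lambda$. Then it has a redrawing with at most $jW$ crossings on each urgent edge, $(j+\lambda)W$ on each root edge, and $(4\lambda+1)W$ on every edge.

A single vertex needs no argument. If no edge is urgent, declare all root edges urgent and take $j=\lambda$, which only strengthens the conclusion. So assume that some edge is urgent.

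Apply Lemma 5 with the urgent edges as $A$. The children have root degree at most $4c'K$. Apply it again to each child that has an edge, with all its root edges as $A$. The grandchildren have root degree at most $3c'K$. Each has fewer than $2^{j-1}$ root edges coming from urgent edges. Declare these urgent and apply the induction hypothesis with $j-1$.

The two rounds add at most $W=O(K)$ crossings to any edge that they cut. A root edge yields at most one root edge of a grandchild, which gives the first two bounds. Any other cut edge yields at most two, and so has at most $W+4\lambda W$ crossings. An uncut edge keeps its bound from the grandchild. This proves the statement.

Finally, attach a pendant root to each component of $G$ by an uncrossed edge. The statement gives $lcr(G)\le(4\lambda+1)W=O(k\log^2k)$. $\square$

## 4. Pair crossings vs crossings vs simple drawings

In this section, we use edges of varying multiplicity to force repeated crossings.

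**Theorem 6.** *For every sufficiently large $k$ there is a graph $G$ with $lpcr(G)\le k$ such that*
$$(\sqrt2-o(1))k\le lcr(G)\le2k\quad\text{and}\quad lcr^*(G)=\Omega\Big(k\Big(\frac{\log k}{\log\log k}\Big)^{1/4}\Big).$$

Let $r$ be the largest even integer with $(r^2+r)(2r^9)^{r^4}\le k$, and let $m=\lfloor k/(r^2+r)\rfloor$. Then $r=\Theta((\log k/\log\log k)^{1/4})$ and $r^2m=(1-o(1))k$.

We first build a multigraph $M$ on the vertices of a rooted tree. Each internal vertex $t$ has $r^8$ *gadgets*. A gadget consists of children $L_1,J_1,L_2,\dots,J_{r-1},L_r$ of $t$ and the following edges:

- $r^2m$ *ties* from $t$ to each $L_i$, and $m$ ties from $t$ to each $J_i$;
- $rm$ edge-disjoint copies of the cycle $t\,J_1\cdots J_{r-1}\,t$, called *fences*;
- $m$ *loops* at $t$.

A vertex is a leaf if its depth is $r^4/2$, or if its path from the root contains $r^2$ vertices of type $L$. There are at most $m$ leaves. Join each leaf by a single edge, its *probe*, to one further vertex $o$. Deleting any one vertex leaves $M$ connected.

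We draw $M$ recursively. Place the children of $t$ in a row below $t$, gadget by gadget and in the order listed. The subtree of each child hangs in a small disc beneath it, and its probes leave downward in parallel. Draw the ties directly. Each fence leaves $t$ to the left of the ties of its gadget, passes above each $L_i$ and through each $J_i$, and returns on the right. Each loop leaves and returns between the fences and the ties. It passes below the disc of each $L_i$ and above each $J_i$.

A loop crosses $r^2m$ fence edges twice each, and at most $rm$ ties and probes once each. A fence edge crosses $r^2m$ ties once each and $m$ loops twice each. A tie has at most $rm$ crossings. A probe has $m$ crossings for each vertex of type $L$ on the path to its leaf, and so at most $r^2m$. Thus every edge crosses at most $k$ edges and has at most $2k$ crossings.

To obtain $G$, replace each vertex of degree $d$ by a wheel with $2d$ outer vertices. Attach the edge ends to alternate outer vertices, in the order of the rotation. Let $n$ be the number of edges at this stage. Give each wheel edge multiplicity $\mu=4nr^3m$ and subdivide every copy once, as in [12]. The graph $G$ has no loops or parallel edges, $lpcr(G)\le k$, and $lcr(G)\le2k$.

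**Lemma 7.** *A drawing of $G$ with at most $N\le r^3m$ crossings per edge yields a drawing of $M$ with the rotations above, each up to reversal, in which edges of $M$ cross each other exactly as they did in $G$.*

*Proof.* Choose one subdivided copy of each wheel edge, uniformly and independently. The expected number of crossings between chosen copies and edges of $M$ is at most $nN/\mu$. Between different chosen copies it is at most $n\mu N/\mu^2$. So some choice has no crossings of either kind. After removing self-crossings of the chosen copies, all wheels are drawn without crossings.

A wheel is $3$-connected, so the only face containing two of its attachment vertices is the one bounded by its outer cycle. The remaining wheels are connected to each other by edges of $M$. Hence they lie in this face, as do all edges of $M$. For each wheel, contract the complement of this face to a point. $\square$

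Consider such a drawing of $M$. By a *curve* of $t$ we mean a loop or fence of one of its gadgets. The *inside* of a curve is the color in which the ties of its own gadget leave $t$. The ties of all other gadgets leave on the outside. The fences of a gadget leave and return outside each of its loops.

**Lemma 8.** *Suppose that every edge has at most $xr^2m$ crossings, where $0<x\le r/20$. Then there is a gadget in which*

1. *some loop has every $J_i$ outside;*
2. *for at most $9xrm$ pairs of a fence and a child $L_i$, the child is inside the fence.*

*Proof.* Walk down the tree at random. At each internal vertex choose a uniform gadget. With probability $r^{-2}$ move to a uniform $L_i$ in it, and otherwise to a uniform $J_i$. Each $L_i$ has probability $r^{-11}$, and each $J_i$ has probability between $r^{-9}$ and $r^{-8}$. By Markov's inequality, the walk reaches depth $r^4/2$ with probability at least $1/2$.

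A curve is crossed at most $r^4m/20$ times, and each child has at least $m$ ties. So a curve that avoids a vertex and its children separates that vertex from at most $r^4/20$ of them. Consequently, if a curve of $t$ separates the chosen child of $t$ from $o$, then with probability at least $1/2$ it separates the final leaf from $o$.

Let $\gamma(t)$ be the expected number of curves of $t$ that avoid a random child and separate it from $o$. The curves are edge-disjoint, and the probe of a leaf crosses every curve separating it from $o$. Therefore
$$xr^2m\ge\frac{r^4}{8}\min_t\gamma(t).$$
Hence the curves of some gadget of some $t$ contribute at most $8xmr^{-10}$ to $\gamma(t)$. Fix this gadget.

Call a curve *inverted* if $o$ is inside it. At most $r^4/20$ children in other gadgets are inside a given curve, since their ties must cross it. So an inverted curve contributes at least $1/2$, and the gadget has at most $16xmr^{-10}$ inverted curves.

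A non-inverted loop with some $J_i$ inside contributes at least $r^{-9}$. There are at most $8xm/r\le 2m/5$ such loops, which together with the bound on inverted curves proves the first assertion.

A non-inverted fence contributes at least $r^{-11}$ for each $L_i$ inside it, so there are at most $8xrm$ such pairs. Inverted fences give fewer than $xrm$ further pairs. $\square$

*Proof of Theorem 6.* Take a drawing of $G$ with at most $xr^2m$ crossings per edge, where $0<x\le r/20$. Apply Lemmas 7 and 8, and let $e$ be the resulting loop. Every fence edge of its gadget starts and ends outside $e$. If it enters the inside of $e$, it therefore crosses $e$ at least twice.

Consider a fence $F$ of this gadget with $n_F$ of the children $L_i$ inside. The ties of the other $r-n_F$ children $L_i$ cross $F$. At most $xr^2m$ of these ties cross $e$, and the rest lie inside $e$. So $F$ has at least $(r-n_F-x)r^2m$ crossings inside $e$, and at least $(r-n_F-x)/x$ of its edges enter the inside of $e$. Sum over the $rm$ fences and use $\sum_F n_F\le9xrm$. We find that at least
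$$\frac{(r-10x)\,rm}{x}>0$$
edges cross $e$ at least twice.

In particular, the drawing is not simple. Taking $x=r/20$ gives $lcr^*(G)>r^3m/20=\Omega(rk)$.

Now take $x=lcr(G)/(r^2m)\le 2+o(1)$. Counting the crossings of $e$ gives $2(r-10x)rm/x\le xr^2m$, that is, $x^2\ge2-20x/r$. Hence $lcr(G)\ge(\sqrt2-o(1))k$. $\square$

## 5. Concluding Remarks and Open Questions

We have shown that the largest local crossing number of a graph with $lpcr(G)\le k$ lies between $(\sqrt2-o(1))k$ and $O(k\log^2k)$. This settles the exponent, but not the logarithmic factor. By Theorem 6, a linear bound cannot be achieved with simple drawings. We close with three questions.

**Question 1:** Is $lcr(G)=O(lpcr(G))$?

**Question 2:** What is the exact order of the largest ratio $lcr^*(G)/k$ over graphs with $lpcr(G)\le k$?

**Question 3:** Does Theorem 1 remain true if we assume only that each edge crosses at most $k$ other edges an odd number of times?

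## References

[1] E. Ackerman and M. Schaefer. A crossing lemma for the pair-crossing number. *Graph Drawing*, 2014.

[2] C. Busch, R. LaFortune, and S. Tirthapura. Sparse covers for planar graphs and graphs that exclude a fixed minor. *Algorithmica*, 2014.

[3] H.-C. Chang, J. Conroy, H. Le, L. Milenković, S. Solomon, and C. Than. Covering planar metrics (and beyond): $O(1)$ trees suffice. *FOCS*, 2023.

[4] H.-C. Chang, J. Conroy, Z. Tan, and D. W. Zheng. $O(1)$-distortion planar emulators for string graphs. arXiv:2510.21700, 2025.

[5] J. Davies. String graphs are quasi-isometric to planar graphs. Preprint, 2025.

[6] J. Fox, J. Pach, and A. Suk. From local pair-crossing number to local crossing number. *Graph Drawing*, LIPIcs 357, article 31, 2025.

[7] T. Gima, Y. Kobayashi, and Y. Okada. Structural parameterizations of $k$-planarity. arXiv:2506.10717, 2025.

[8] M. Hoffmann, C.-H. Liu, M. M. Reddy, and C. D. Tóth. Simple topological drawings of $k$-planar graphs. *Graph Drawing*, 2020. arXiv:2008.10794.

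[9] M. J. Pelsmajer, M. Schaefer, and D. Štefankovič. Crossing numbers of graphs with rotation systems. *Algorithmica*, 2011.

[10] M. Schaefer. *Crossing Numbers of Graphs*. CRC Press, 2018.

[11] M. Schaefer and D. Štefankovič. Decidability of string graphs. *Journal of Computer and System Sciences*, 2004.

[12] J. C. Urschel and J. Wellens. Testing gap $k$-planarity is NP-complete. *Information Processing Letters*, 2021. arXiv:1907.02104.
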